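# A short proof of the basis theorem for graded $\mathfrak{gl}_2$-foams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schelstraete proved, using higher rewriting theory, that reduced foams form a basis of every Hom-space in the graded-2-category of $\mathfrak{gl}_2$-foams. We give an elementary proof, valid over every commutative ring and for all values of the parameters. Linear independence comes from an explicit representation on the exterior algebra spanned by the regions of a checkerboard colouring. A positivity argument then handles all reduced families at once.

## 1. Introduction

Schelstraete and Vaz [SV] constructed odd Khovanov homology from a graded-2-category $\mathbf{GFoam}_d$ given by generators and relations. Their construction rests on a basis theorem for its Hom-spaces.

**Previous results.** For Blanchet's ordinary $\mathfrak{gl}_2$-foams [Bl], such a basis is given in [BHPW]. The graded theorem is due to Schelstraete [S1, S2], and to my knowledge his is the only proof. It develops a theory of linear Gray rewriting modulo, proves a coherence theorem for foam isotopies, and then classifies and resolves the critical branchings. His thesis [S2] remarks that a representation would give a simple proof of non-degeneracy, but that none was known.

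**What is new.** The theorem is Schelstraete's, and the proof is new. It has two main ingredients.

1. An explicit representation, in the odd case, of the category of endomorphisms of each object (§§4–5). Its signs are controlled by one lemma about two saddles.
2. A positivity argument (§6), which shows that *every* reduced family is a basis without comparing reduced foams up to isotopy.

The proof needs no confluence or coherence statement, and takes only definitions from [S1, S2, SV]. It uses three classical facts: the Jordan curve theorem, Khovanov's TQFT (stated in §3), and the decomposition of isotopies of plane curves into elementary moves (stated in Lemma 5).

**Borrowed ideas.** Our saddle maps are modelled on the projective TQFT of Ozsváth, Rasmussen and Szabó [ORS], which uses circles rather than regions and is functorial only up to sign. Tait graphs appear in odd Khovanov homology in [DL]. Lemma 1 parallels the known fact that only the product $XY$ matters in generalized Khovanov homology [PL]. The reduction of cyclic words in Lemma 6 is in the spirit of annular evaluation [QR].

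## 2. The theorem

Let $\Bbbk$ be a commutative ring with units $X,Y,Z$ such that $X^2=Y^2=1$. Put
$$\mu((a,b),(a',b'))=X^{aa'}Y^{bb'}Z^{ab'-ba'}.$$
We transcribe the presentation of $\mathbf{GFoam}_d$ in [S1, §4.1] from pictures into formulas.

An **object** is a subset $\lambda\subset\{1,\dots,d-1\}$ with no two consecutive elements. It records the positions of the 2's in a composition of $d$ into 1's and 2's. An index $j\in\{1,\dots,d\}$ is *thin* in $\lambda$ if $j-1,j\notin\lambda$.

A **1-morphism** is a composable word in letters $S_i$ and $M_i$ of *colour* $i$. The letter $S_i$ has an object $\lambda\not\ni i$ on its left and the object $\lambda\cup\{i\}$ on its right. For $M_i$ the sides are exchanged. Colours $i,j$ are *distant* if $|i-j|>1$.

The generating **2-morphisms** are:

| name | type | degree |
|---|---|---|
| dot | $x_j:1\to1$, for $j$ thin | $(1,1)$ |
| cup | $u_i:1\to M_iS_i$ | $(0,-1)$ |
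| cap | $n_i:M_iS_i\to1$ | $(-1,0)$ |
| zip | $z_i:1\to S_iM_i$ | $(1,0)$ |
| unzip | $y_i:S_iM_i\to1$ | $(0,1)$ |
| crossing | $\chi:PT\to TP$, for letters of distant colours | $(0,0)$ |

Juxtaposition is horizontal composition and $\circ$ is vertical composition. A *diagram* is a vertical composite of layers $A\alpha B$, where $\alpha$ is a generator and $A,B$ are words. The module $\operatorname{Hom}(W,W')$ is spanned by the diagrams from $W$ to $W'$, modulo the following relations in all contexts. An omitted colour is $i$, and $e=M_ix_iS_i$.

* **(R1)** For generators $\alpha:A\to A'$ and $\beta:B\to B'$, and a word $U$,
$$(\alpha UB')\circ(AU\beta)=\mu(\deg\alpha,\deg\beta)\,(A'U\beta)\circ(\alpha UB).$$
* **(R2)** Crossings satisfy $\chi\circ\chi=1$ and the braid relation. For a letter $T$ of colour distant from $i$, the pitchfork relations hold:
$$(T\alpha)\circ(\chi Q)=(\alpha T)\circ(P\chi),\qquad(\chi Q)\circ(T\beta)=(P\chi)\circ(\beta T),$$
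where $\alpha:PQ\to1$ is $n$ or $y$, and $\beta:1\to PQ$ is $u$ or $z$. Dots slide: $x_jS=Sx_j$ and $x_jM=Mx_j$ for $j\ne i,i+1$. (The second slide follows from the first by (R1) and (R3).)
* **(R3)** The zigzag relations:
$$(nM)\circ(Mz)=1,\quad (Sn)\circ(zS)=X,\quad (yS)\circ(Su)=Z^2,\quad (My)\circ(uM)=YZ^2.$$
* **(R4)** $x_j\circ x_j=0$ and $x_iS=x_{i+1}S$.
* **(R5)** $n\circ u=0$, $\ n\circ e\circ u=1$, and $y\circ z=Z(x_i+XYx_{i+1})$.
* **(R6)** $1_{MS}=e\circ u\circ n+u\circ n\circ e$.
* **(R7)** $1_{MS_{i+1}M_{i+1}S}=Z^{-1}(Mz_{i+1}S)\circ u\circ n\circ(My_{i+1}S)$.

**Underlying surfaces.** A word $W$ defines a flat tangle $\Gamma(W)$, drawn from left to right. Over each object, draw a horizontal *rail* at each thin height $j$. The letter $S_i$ joins rails $i$ and $i+1$ by a turn $\supset$, and $M_i$ starts them with a turn $\subset$. Thus $M_iS_i$ contains a small circle, while $\Gamma(M_iS_{i+1}M_{i+1}S_i)$ is isotopic to the identity tangle.

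A diagram $F:W\to W'$ traces out a dotted surface $\Sigma(F)$ in a cube. Cups and caps are births and deaths of circles, zips and unzips are saddles, crossings are isotopies, and $x_j$ is a dot on rail $j$. This surface is the foam with its 2-facets removed. Its boundary is $\Gamma(W)$ glued to $\Gamma(W')$ at their endpoints. Let $c=c(W,W')$ be the number of boundary circles.

The diagram $F$ is *reduced* if $\Sigma(F)$ is a union of discs with at most one dot each. A *reduced family* consists of one reduced diagram $F_\delta$ for each set $\delta$ of boundary circles, dotted exactly on the discs bounded by $\delta$.

> **Theorem** (Schelstraete). For all parallel 1-morphisms $W,W'$ of $\mathbf{GFoam}_d$, every reduced family is a $\Bbbk$-basis of $\operatorname{Hom}(W,W')$.

## 3. Preliminaries

**Lemma 1.** *It suffices to prove the theorem for $\Bbbk=R:=\mathbb Z[\pi]/(\pi^2-1)$ and $(X,Y,Z)=(\pi,1,1)$.*

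*Proof.* Let $|A|$ be the number of letters $M$ in a word $A$. If $\alpha$ has degree $(a,b)$, give the layer $A\alpha B$ the weight
$$\kappa_\alpha\,(Y^bZ^a)^{|A|}\,(YZ)^{a|B|},$$
where
$$\kappa_x=YZ^{-1},\qquad\kappa_u=\kappa_n=1,\qquad\kappa_z=Y,\qquad\kappa_y=Z^{-2}.$$
Set $\kappa_\chi=Y$ for a crossing of two letters $M$, and $\kappa_\chi=1$ otherwise. Rescale each diagram by the product of the weights of its layers. The relations are homogeneous, so a context contributes the same factor to all terms of a relation and can be ignored.

A generator of degree $(a,b)$ changes $|\cdot|$ by $a-b$. So in (R1), the ratio of the left weight to the right weight is
$$(YZ)^{a(a'-b')}(Y^{b'}Z^{a'})^{b-a}=Y^{aa'+bb'}Z^{ba'-ab'}.$$
This turns $\mu$ into $(XY)^{aa'}$.

The two sides of each relation in (R2) and (R4) have equal weights. The only case to note is a pitchfork in which $T$ is a letter $M$. There, moving $T$ to the other side costs a factor $Y$, and exactly one of the two crossings has $\kappa_\chi=Y$.

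The four zigzags have weights $1$, $Y$, $Z^{-2}$ and $YZ^{-2}$. The diagrams $u,n,e$ have weight $1$. The diagram $y\circ z$ has weight $Z^{-1}\kappa_x$, and the composite in (R7) has weight $Z^{-1}$.

So in terms of the rescaled diagrams, the relations are exactly those with parameters $(XY,1,1)$. That presentation is obtained from the one over $R$ by the base change $\pi\mapsto XY$. Base change and rescaling by units both preserve bases. ∎

From now on we work over $R$ with parameters $(\pi,1,1)$. Call dots, caps and zips *odd*, and the other generators *even*. The scalar in (R1) is $\pi$ if both generators are odd, and $1$ otherwise.

**Two isomorphisms.** Relations (R1)–(R5) imply
$$\begin{pmatrix}n\circ e\\ n\end{pmatrix}\circ\begin{pmatrix}u& e\circ u\end{pmatrix}=\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad \big[n\circ(My_{i+1}S)\big]\circ\big[(Mz_{i+1}S)\circ u\big]=1.\tag{1}$$
The first identity is immediate. The second composite equals $n\circ\big(M(x_{i+1}+\pi x_{i+2})S\big)\circ u$, and its second term vanishes because $x_{i+2}$ slides out and $n\circ u=0$.

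Relations (R6) and (R7) say precisely that the composites in the opposite order are also identities. Hence
$$M_iS_i\cong1\oplus1,\qquad M_iS_{i+1}M_{i+1}S_i\cong1.\tag{2}$$

**The even evaluation.** Let $\mathcal A=\mathbb Z[x]/(x^2)$. Khovanov's TQFT ([Kh]; see also [BN, §11.2]) assigns a vector in $\mathcal A^{\otimes c}$ to each compact orientable dotted surface with $c$ labelled boundary circles. It has the following properties.

* The vector depends only on the homeomorphism type, is multiplicative under disjoint union, and has nonnegative coordinates in the monomial basis.
* A disc gives $1$ and a dotted disc gives $x$. A sphere gives $0$ and a dotted sphere gives $1$. Two dots on one component give $0$.
* A tube may be replaced by the sum of the two ways of cutting it and dotting one of the new discs.

The two sides of (R1), (R2), (R3), (R7) and the second relation in (R4) have homeomorphic dotted surfaces. At $\pi=1$, the remaining relations are among the properties just listed. So evaluating $\Sigma(F)$ defines an additive map
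$$\tau:\operatorname{Hom}(W,W')\to\mathcal A^{\otimes c},\qquad\tau(\pi F)=\tau(F).$$
It sends diagrams to nonnegative vectors, and it sends any reduced family to the monomial basis.

## 4. Checkerboard saddles

Let $\Gamma$ be a finite set of disjoint circles in the plane, with its regions coloured alternately black and white. Write $p\sim q$ if the points $p,q$ lie in the same region. Let $H(\Gamma)$ be the $\mathbb Q$-vector space with the regions as basis, and put
$$E(\Gamma)=\Lambda H(\Gamma).$$
We name a region by any of its points. Define an odd operator on $E(\Gamma)$ by
$$\hat p=\begin{cases}p\wedge-&\text{if $p$ is black},\\ \partial_p&\text{if $p$ is white},\end{cases}$$
where $\partial_p$ is contraction with the coordinate function of the region $p$. These operators anticommute with each other and square to zero.

Let $\Gamma'$ be obtained from $\Gamma$ by attaching a band to the black set. Define $\phi:H(\Gamma)\to H(\Gamma')$ by sending a black region to the black region containing it, and a white region to the sum of the white regions it contains. Put $\Phi=\Lambda\phi$. This map is even and commutes with $\hat p$ for every point $p$ off the band.

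Choose points $b,w,b',w'$ in **counterclockwise** order around the band, with $b,b'$ black and just beyond its ends, and $w,w'$ white and beside it. Put
$$\xi=\hat b-\hat b'+\hat w-\hat w'.$$
On $E(\Gamma)$ this equals $\hat b-\hat b'$, and on $E(\Gamma')$ it equals $\hat w-\hat w'$.

**Lemma 2.** *There is a unique linear map $D:E(\Gamma')\to E(\Gamma)$ with*
$$D\Phi=\xi,\qquad\Phi D=\xi.$$
*It is odd, and it anticommutes with $\hat p$ for every $p$ off the band.*

*Proof.* There are two cases.

Call the band *joining* if $b\not\sim b'$ in $\Gamma$. Its ends then lie on different circles. These merge into one circle bordering both $w$ and $w'$, so no white region is cut. Thus $\phi$ is surjective, with kernel spanned by $b-b'$. Hence $\Phi$ is surjective and $\xi$ kills its kernel, so $D\Phi=\xi$ defines $D$.

Call the band *cutting* if $b\sim b'$ in $\Gamma$. Its core then extends to a simple closed black curve, which separates $w$ from $w'$. Thus $\phi$ is injective, and its image is the hyperplane where the coordinates at $w$ and $w'$ agree. Hence $\Phi$ is injective with image $\ker\xi\supset\operatorname{im}\xi$, so $\Phi D=\xi$ defines $D$.

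In both cases the other equation follows from $\Phi\xi=\xi\Phi$ by cancelling $\Phi$. Finally, $D\hat p+\hat pD$ vanishes when composed with $\Phi$ on either side, so it is zero. ∎

**Lemma 3.** *For two disjoint bands,*
$$\Phi_1\Phi_2=\Phi_2\Phi_1,\qquad D_1\Phi_2=\Phi_2D_1,\qquad D_1D_2=-D_2D_1.$$

*Proof.* Write $\Gamma_{st}$ and $E_{st}$, where $s,t\in\{0,1\}$ record whether the first and second bands are present. The first identity is clear from the definition of $\phi$.

The map $D_1\Phi_2-\Phi_2D_1:E_{10}\to E_{01}$ vanishes when composed with $\Phi_1$ on either side. If band 1 is joining for $\Gamma_{00}$, then $\Phi_1:E_{00}\to E_{10}$ is surjective. Otherwise $b_1\sim b_1'$ in $\Gamma_{00}$, hence also in $\Gamma_{01}$, and $\Phi_1:E_{01}\to E_{11}$ is injective. Either way the second identity follows.

Now let $\Delta=D_1D_2+D_2D_1:E_{11}\to E_{00}$. By the second identity and Lemma 2, both $\Phi_1\Delta$ and $\Delta\Phi_1$ equal $\xi_1D_2+D_2\xi_1=0$. The same holds for $\Phi_2$. So $\Delta=0$, except possibly when both bands are joining for $\Gamma_{00}$ and each is cutting once the other is attached.

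In that case the two bands join the same two black regions of $\Gamma_{00}$. Rotating the labels of band 2 by a half-turn only changes the signs of $\xi_2$ and $D_2$. So we may assume $b_1\sim b_2$ and $b_1'\sim b_2'$ in $\Gamma_{00}$, which gives
$$\xi_1=\xi_2\quad\text{on }E_{00}.$$
In $\Gamma_{11}$, the points $w_1,w_1'$ lie in two regions that become one when band 2 is removed. These are therefore also the regions of $w_2,w_2'$. There is a simple closed black curve running through band 1 from $b_1$ to $b_1'$, and through band 2 from $b_2'$ to $b_2$. It has $w_1$ on its right and $w_2$ on its left. So $w_1\sim w_2'$ and $w_1'\sim w_2$, which gives
$$\xi_1=-\xi_2\quad\text{on }E_{11}.$$

Given $v\in E_{11}$, use surjectivity to write $D_1v=\Phi_2a$ with $a\in E_{00}$. Then
$$\Phi_2D_2v=\xi_2v=-\xi_1v=-\Phi_1D_1v=-\Phi_2\Phi_1a.$$
Since $\Phi_2$ is injective on $E_{10}$, we get $D_2v=-\Phi_1a$. Therefore $\Delta v=-\xi_1a+\xi_2a=0$. ∎

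**Small circles.** Adding a small circle with interior $g$ replaces $E(\Gamma)$ by $E(\Gamma)\otimes\Lambda(g)$. Let $\iota$ be the inclusion of $E(\Gamma)$, and let $\rho$ be the projection that sets $g=0$. Operators $\hat p$ and $\Phi$ located away from the circle act on the first factor only. By uniqueness, so does $D$. All of them therefore supercommute with $\iota$, $\rho$, $g\wedge-$ and $\partial_g$. So do the corresponding four operators of any other small circle.

## 5. The odd representation

Fix an object $\lambda$, and consider words $W$ with $\lambda$ at both ends. Close $\Gamma(W)$ by nested arcs passing above it, obtaining a set of circles $\widehat\Gamma(W)$. Colour the unbounded region black. Call the strip between heights $k$ and $k+1$ *gap $k$*. Rails disappear in adjacent pairs, so over an object not containing $k$, gap $k$ is black for even $k$ and white for odd $k$.

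Let $N(W)$ be the vector space with one basis vector for each occurrence in $W$ of a letter $M_i$ with $i$ odd. Define
$$V(W)=E(\widehat\Gamma(W))\otimes\Lambda^{\mathrm{top}}N(W)\ \subset\ \Lambda\big(H(\widehat\Gamma(W))\oplus N(W)\big).$$
The operators of §4 act on the first factor. The second factor is a line, and serves only to correct parities. In formulas, a vector stands for left multiplication by that vector.

Let the generators act as follows.

* The dot $x_j$ acts by $\hat p_{j-1}+\hat p_j$, where $p_{j-1}$ and $p_j$ are points just below and just above the dot.
* A crossing acts by the evident identification of regions and of letters.
* Cups, caps, zips and unzips act by the table below.

| | $u_i$ | $n_i$ | $z_i$ | $y_i$ | $(b,w,b',w')$ |
|---|---|---|---|---|---|
| $i$ even | $\iota$ | $\rho\,\partial_g$ | $D$ | $\Phi$ | $(l,p,r,q)$ |
| $i$ odd | $g\,m\,\iota$ | $\partial_m\,\rho$ | $-m\,\Phi$ | $D\,\partial_m$ | $(q,l,p,r)$ |

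Here $g$ is the interior of the circle $M_iS_i$, and $m$ is the letter $M_i$ being created or removed. The points $l,r$ lie in gap $i$, to the left and right of the saddle. The points $p,q$ lie below and above it, in gaps $i-1$ and $i+1$:

```
        q                     q
   -----------           ---.   .---
    l       r    <-->     l  ) (  r
   -----------           ---'   '---
        p                     p
```

For even $i$ a zip removes a black band, and for odd $i$ it attaches one. Both quadruples in the table are counterclockwise, and
$$\xi=\hat l-\hat r+(-1)^i(\hat p-\hat q).$$

**Proposition 4.** *These operators satisfy (R1)–(R7) with $\pi=-1$.*

*Proof.* **(R1)** By the definitions, dots, caps and zips act by odd operators, and the other generators act by even ones. Operators at disjoint sites supercommute by §4, and because $m$ and $\partial_m$ supercommute with every operator not involving the letter $m$.

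**(R2)** Crossings only relabel. The two sides of each relation involving crossings perform the same operation on the same regions and letters. For a dot slide, rail $j$ runs past the letter, so the regions on its two sides do not change.

**(R3)** The middle word is $MSM$ or $SMS$, and it contains both a small circle and a saddle site. In the first case $g=l$, and we put $\sigma=1$. In the second case $g=r$, and we put $\sigma=-1$. Thus $\xi$ is $\sigma\hat g$ plus operators at points outside the circle. We must show that a zip followed by a cap gives $\sigma$, and that a cup followed by an unzip gives $1$.

For even $i$, the band absorbs the small black disc, so $\Phi\iota=1$. This is the second claim. The first follows:
$$\rho\,\partial_gD=\rho\,\partial_gD\Phi\iota=\rho\,\partial_g\,\xi\,\iota=\sigma.$$

For odd $i$, the band cuts off the small white disc, so $\rho\Phi=1$. Hence
$$D\,g\,\iota=\rho\Phi D\,g\,\iota=\rho\,\xi\,g\,\iota=\sigma.$$
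Let $m$ be the letter created and $m'$ the letter removed. In $SMS$ they coincide, and $\partial_{m'}m=1$. In $MSM$ they differ, and $\partial_{m'}m=-m\partial_{m'}=-1$, because $m\partial_{m'}$ just renames $m'$ as $m$. So $\partial_{m'}m=-\sigma$ in both cases. The two composites are
$$\partial_{m'}\rho\,(-m\Phi)=\sigma,\qquad D\,\partial_{m'}\,g\,m\,\iota=-(D\,g\,\iota)(\partial_{m'}m)=1.$$

**(R4)** A sum of operators $\hat p$ squares to zero. Just to the left of $S_i$, gaps $i-1$ and $i+1$ lie in the same region, so $x_i$ and $x_{i+1}$ agree there.

**(R5)** We have $e=\hat g+\hat p$ with $p$ outside the circle. The table gives $n\circ u=0$ and $n\,\hat g\,u=1$ for both parities of $i$. Hence $n\circ e\circ u=1$. The composite $y\circ z$ is $\Phi D$ for even $i$ and $-D\Phi$ for odd $i$. Since $l\sim r$ in its source,
$$y\circ z=(-1)^i\xi=\hat p-\hat q=x_i-x_{i+1}.$$

**(R6), (R7)** The relations already checked imply (1). Inserting $M_iS_i$ into a word doubles $\dim V$, and inserting $M_iS_{i+1}M_{i+1}S_i$ preserves it. So the one-sided inverses in (1) are maps between spaces of equal finite dimension, and are therefore two-sided. ∎

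## 6. Proof of the theorem

Let $R_+=\{a+b\pi:a,b\ge0\}\subset R$. Call an $R$-basis of a Hom-space *positive* if it consists of diagrams and every diagram has all its coordinates in $R_+$.

**Lemma 5.** *The ordered squarefree monomials in the dots form a positive basis of $\operatorname{Hom}(1_\lambda,1_\lambda)$.*

*Proof. Independence.* Suppose $\sum_Jr_Jx_J=0$ with $r_J\in R$. The monomials $x_J$ form a reduced family, so applying $\tau$ gives $r_J(1)=0$.

The closure $\widehat\Gamma(1_\lambda)$ consists of concentric circles, with regions $p_0,\dots,p_k$. The exterior algebra on $\hat p_0,\dots,\hat p_k$ acts faithfully on $V(1_\lambda)$, as one sees by applying it to the product of the white regions. The dots act by the linearly independent elements $\hat p_{s-1}+\hat p_s$, so their squarefree monomials act independently. By Proposition 4, $r_J(-1)=0$. An element of $R$ that vanishes at both $\pi=1$ and $\pi=-1$ is zero.

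*Spanning over $R_+$.* Draw a diagram $1_\lambda\to1_\lambda$ as a string diagram, with letters as strands and $u,n,z,y$ as their local extrema. It consists of dots and simple closed coloured curves, and only curves of distant colours cross.

We use the standard general position fact (see [FY]) that a planar isotopy decomposes into height exchanges, zigzag moves and pitchfork moves. Moving one curve relative to the others requires, in addition, Reidemeister II and III moves and passages across dots. By (R1)–(R3), each move changes a diagram only by a power of $\pi$, provided that curves cross only distant curves and that no curve of colour $i$ passes across $x_i$ or $x_{i+1}$.

Choose a curve $C$ whose disc is minimal under inclusion, and let $i$ be its colour. A curve of colour $i-1$, $i$ or $i+1$ cannot cross $C$, so by minimality it misses the open disc. Thus all other curves meeting the disc are distant from $i$, and the dots $x_i,x_{i+1}$ in the disc slide across them. Gather these dots near one point, and shrink $C$ to a small circle enclosing only them.

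Now $C$ has the form $y\circ z$ or $n\circ e^k\circ u$. By (R4) and (R5), it can be replaced by $x_i+\pi x_{i+1}$, $1$ or $0$. By induction on the number of curves, the diagram is an $R_+$-combination of products of dots. Finally, dots commute up to $\pi$ and square to zero. ∎

**Lemma 6.** *Every $\operatorname{Hom}(W,W')$ has a positive basis with $2^{c(W,W')}$ elements.*

*Proof.* An isomorphism preserves positive bases if it sends diagrams to diagrams and its inverse sends diagrams to $R_+$-combinations of diagrams. All isomorphisms used below are of this kind.

For a letter $T$, let $T^*$ be the other letter of the same colour. Bending a strand with $u,n,z,y$ gives maps in both directions
$$\operatorname{Hom}(TA,B)\rightleftarrows\operatorname{Hom}(A,T^*B),\qquad\operatorname{Hom}(AT,B)\rightleftarrows\operatorname{Hom}(A,BT^*).$$
By (R1) and (R3), each round trip multiplies every diagram by a power of $\pi$, so these maps are isomorphisms. They do not change $c$. It therefore suffices to treat $\operatorname{Hom}(1,W)$, and we may rotate $W$ cyclically.

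We use induction on the length of $W$. The empty word is Lemma 5.

If $W$ is nonempty, consider subwords $M_iUS_i$ of rotations of $W$ such that $U$ has no letter of colour $i-1$ or $i$. One exists: letters of each colour alternate around the cyclic word, and we may take the least colour that occurs. Choose such a subword with $i$ maximal.

The objects at the ends of $U$ do not contain $i+1$. So the letters of colour $i+1$ in $U$ read $(S_{i+1}M_{i+1})^k$. If $k\ge2$, then $U$ contains a subword $M_{i+1}U'S_{i+1}$ that contradicts the maximality of $i$. Hence $k\le1$.

All other letters of $U$ are distant from $i$. Those between $S_{i+1}$ and $M_{i+1}$ are also distant from $i+1$, because the objects there contain $i+1$. Using crossings, we can move all these letters out to the left. What remains of the subword is $M_iS_i$ or $M_iS_{i+1}M_{i+1}S_i$.

Let $W_0$ be the word obtained by deleting it. In the first case, (2) gives $\operatorname{Hom}(1,W_0)^{\oplus2}\cong\operatorname{Hom}(1,W)$, and $c(1,W)=c(1,W_0)+1$. In the second case, (2) gives $\operatorname{Hom}(1,W_0)\cong\operatorname{Hom}(1,W)$, and $c$ is unchanged. The induction hypothesis applies to $W_0$. ∎

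**Proof of the theorem.** Let $(G_j)$ be the positive basis from Lemma 6, and let $(F_\delta)$ be any reduced family. Both have $2^c$ elements. Let $(x^\epsilon)$ be the monomial basis of $\mathcal A^{\otimes c}$, and write
$$F_\delta=\sum_jP_{\delta j}\,G_j,\qquad\tau(G_j)=\sum_\epsilon Q_{j\epsilon}\,x^\epsilon,$$
with $P_{\delta j}\in R_+$ and $Q_{j\epsilon}\in\mathbb N$. Since $\tau(F_\delta)=x^\delta$, setting $\pi=1$ gives $P(1)\,Q=I$.

So the square matrix $P(1)$ and its inverse both have entries in $\mathbb N$. It is then an automorphism of the monoid $\mathbb N^{2^c}$, so it permutes the indecomposable elements. That is, $P(1)$ is a permutation matrix.

An element of $R_+$ with value $0$ at $\pi=1$ is $0$, and one with value $1$ is $1$ or $\pi$. Therefore $(F_\delta)$ is obtained from $(G_j)$ by reordering and multiplying by powers of $\pi$. It is a basis over $R$, and Lemma 1 gives the theorem for all $\Bbbk,X,Y,Z$. ∎
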